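\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setting}{Setup}

\newcommand{\Prb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Greedy repair and Graham's rearrangement problem]{Greedy repair and Graham's rearrangement problem in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordering of a subset of an abelian group is \emph{valid} when no two of its partial sums agree. Extending a question of Graham, Alspach and Liversidge conjectured that every set of nonzero elements of a finite abelian group can be ordered in this way. Nguyen, Tran and Vu, and Kuang and Wang, recently proved this for all sets larger than an absolute constant.

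We give a short proof of their theorem, with two cases. If a certain set of characters is small, one greedy pass turns a random ordering into a valid one. If it is large, almost all of the set lies in a small subgroup, and an elementary construction reduces the problem to the earlier theorem of Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser on dense sets.
\end{abstract}

\maketitle

\section{Introduction}

Consider a set $S$ of $n$ nonzero elements in a finite abelian group $G$. List its elements as $x_1,\ldots,x_n$ and form the sums $x_1+\cdots+x_i$ for $1\le i\le n$. If no two of these agree, the list is a \emph{valid ordering} of $S$.

Such orderings go back to Gordon~\cite{Gordon}, who in 1961 used orderings of a whole group to build complete Latin squares. Ten years later, Graham~\cite{Graham} asked about arbitrary subsets of a group of prime order.

\begin{conjecture}\label{conj:Graham}
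If $p$ is prime, then a valid ordering exists for each $S\subseteq\F_p\setminus\{0\}$.
\end{conjecture}

The question was extended to cyclic groups in~\cite{ADMS}, and the general form below appears in the work of Alspach and Liversidge~\cite{AL}.

\begin{conjecture}\label{conj:AL}
If $G$ is a finite abelian group, then a valid ordering exists for each $S\subseteq G\setminus\{0\}$.
\end{conjecture}

Conjecture~\ref{conj:Graham} is now known for large $p$. Small sets were treated by Kravitz~\cite{Kravitz} and by Bedert and Kravitz~\cite{BK}, and the range $C_\alpha\le n\le p^{1-\alpha}$ by Pham and Sauermann~\cite{PS}. Large sets are covered by the next theorem, which builds on the work of M\"uyesser and Pokrovskiy~\cite{MP}. We state only its abelian case.

\begin{theorem}[{Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite[Theorem~1.4]{BBKMM}}]\label{thm:dense}
There is an absolute constant $0<c<1$ such that, in any finite abelian group $G$, each set $S\subseteq G\setminus\{0\}$ with $|S|\ge|G|^{1-c}$ has a valid ordering.
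\end{theorem}

Costa, Della Fiore, Feng and Liu~\cite{CDFL} carried the method of~\cite{PS} to certain cyclic groups of composite order. Conjecture~\ref{conj:AL} was then proved for all large sets by Nguyen, Tran and Vu~\cite{NTV} and by Kuang and Wang~\cite{KW1}. Kuang and Wang have since extended the result to nonabelian groups~\cite{KW2}. Our purpose is to give a short proof of the abelian theorem.

\begin{theorem}\label{thm:main}
For some absolute constant $C$, every set of at least $C$ nonzero elements of a finite abelian group has a valid ordering.
\end{theorem}

The proofs in \cite{NTV} and \cite{KW1} have similar outlines. Both first treat sets that contain a large subset with distinct subset sums (in \cite{NTV}, distinct among subsets of equal size). Otherwise most of $S$ lies in a coset $a+H$, and there are three further cases, according to the size of $H$ and the order of $a$ modulo $H$. Two of these use the local repair of~\cite{PS}, each with its own estimates. The third needs an extension of Theorem~\ref{thm:dense} that allows elements outside the subgroup, and this is obtained by reworking the absorption argument of~\cite{BBKMM}.

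We replace the first three of these four cases by one statement, which we prove from scratch.

\begin{theorem}\label{thm:dichotomy}
Let $0<\eps\le1/20$, and let $n$ be sufficiently large in terms of $\eps$. If a set $S$ of $n$ nonzero elements of a finite abelian group $G$ has no valid ordering, then some subgroup $H\le G$ satisfies
\begin{equation}\label{eq:structure}
 |H|\le4n^{1+\eps}\qquad\text{and}\qquad|S\setminus H|\le n^{5\eps}.
\end{equation}
\end{theorem}

When $G=\F_p$, $n\le p^{1-\alpha}$ and $\eps<\alpha$, no such subgroup exists for large $n$. Thus Theorem~\ref{thm:dichotomy} contains the theorem of Pham and Sauermann.

For the last case we show that, under \eqref{eq:structure}, Theorem~\ref{thm:dense} can be used exactly as stated, with no new absorption argument. That theorem is a substantial result and we do not reprove it. It is our only input beyond textbook facts.

The plan of repairing a random ordering locally, and of controlling the repair through several simultaneous subset-sum equations, is due to Pham and Sauermann~\cite{PS}. What we add is a single estimate for these equations that applies in every group, a greedy rule that makes the repair easy to analyse, and the reduction to Theorem~\ref{thm:dense}. Section~\ref{sub:overview} explains how these fit together. Other borrowed ideas are credited where they are used.

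\medskip
\noindent\textbf{Notation and organization.}
Throughout, $G$ is a finite abelian group with character group $\widehat G$, and $S\subseteq G\setminus\{0\}$ has size $n$. We put $[m]=\{1,\ldots,m\}$ and write $\Sigma(X)$ for the sum of the elements of $X$. The parameter $0<\eps\le1/20$ is fixed, as are the integers $k,w$ that appear later. We assume that $n$ is large in terms of these three, and implied constants depend only on them. In particular, no constant depends on $G$.

In Section~\ref{sec:level} we find the subgroup $H$ when a certain set of characters is large. When that set is small, Section~\ref{sec:sums} bounds random subset sums and Section~\ref{sec:repair} constructs the ordering. Section~\ref{sec:outside} treats sets satisfying \eqref{eq:structure}, and Section~\ref{sec:proof} completes the proofs.

\section{A Fourier level set and concentration in a subgroup}\label{sec:level}

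The two cases of the proof are separated by the number of characters that are close to $1$ on $S$.

\begin{definition}
Let
\[
 \Lambda=\Bigl\{\chi\in\widehat G:\sum_{x\in S}|1-\chi(x)|^2\le n^{2\eps}\Bigr\}.
\]
We call $S$ \emph{spread} if $|\Lambda|\le n^{-1-\eps}|G|$.
\end{definition}

\begin{lemma}\label{lem:inverse}
If $S$ is not spread, then some subgroup $H\le G$ satisfies \eqref{eq:structure}.
\end{lemma}

The argument is the standard one from inverse Littlewood--Offord theory, with level sets as in Hal\'asz~\cite{Halasz} and a dual set as in Nguyen and Vu~\cite{NV}. See \cite{KNP} for versions in finite abelian groups, and \cite{PS,CDFL,KW2} for related arguments in the present problem.

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
Let $\chi$ be uniformly distributed on $\Lambda$. For $x\in G$, put
\[
 f(x)=\Ex\chi(x),\qquad \|x\|^2=\Ex|1-\chi(x)|^2=2-2\operatorname{Re}f(x).
\]
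Then $\|0\|=0$ and $\|-x\|=\|x\|$. Since $|1-\chi(x+y)|\le|1-\chi(x)|+|1-\chi(y)|$, Minkowski's inequality gives $\|x+y\|\le\|x\|+\|y\|$.

Let $B=\{x\in G:\|x\|\le1\}$. We have $|f|\ge1/2$ on $B$, so by orthogonality of characters
\begin{equation}\label{eq:ball}
 |B|\le4\sum_{x\in G}|f(x)|^2=\frac{4|G|}{|\Lambda|}<4n^{1+\eps}.
\end{equation}
Put $M=\lceil8n^\eps\rceil$, $\delta=1/(3M)$ and $T=\{x\in G:\|x\|\le\delta\}$. The definition of $\Lambda$ gives $\sum_{x\in S}\|x\|^2\le n^{2\eps}$, and hence
\[
 |S\setminus T|\le\delta^{-2}n^{2\eps}\le n^{5\eps}.
\]
In particular $|T|\ge n/2$. It now suffices to show that $H=\langle T\rangle$ is contained in $B$.

Suppose not. Then some walk from $0$ with steps in $T$ reaches a point $x$ with $\|x\|>1$. For $0\le i<M$, let $g_i$ be the first point of the walk with $\|g_i\|\ge3i\delta$. Each step changes $\|\cdot\|$ by at most $\delta$, so $\|g_i\|<(3i+1)\delta$. Therefore
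\[
 (3i-1)\delta\le\|y\|<(3i+2)\delta\qquad\text{for all }y\in g_i+T.
\]
The $M$ sets $g_i+T$ are thus disjoint subsets of $B$. This gives $|B|\ge Mn/2\ge4n^{1+\eps}$, contrary to \eqref{eq:ball}.
\end{proof}

\section{Sums of disjoint random subsets}\label{sec:sums}

This section contains our one anti-concentration estimate. It concerns the following quantity, which is the nested-chain sum of~\cite{NTV} written in terms of increments.

\begin{definition}
For $A\subseteq G$ and $z=(z_1,\ldots,z_k)\in G^k$, put
\[
 F_k(A;z)=\sum_{\substack{\ell_0,\ldots,\ell_k\ge1\\ \ell_0+\cdots+\ell_k=|A|}}
 \Prb\bigl(\Sigma(B_i)=z_i\text{ for }1\le i\le k\bigr),
\]
where in each term $(B_0,\ldots,B_k)$ is a uniformly random ordered partition of $A$ with $|B_i|=\ell_i$.
\end{definition}

\begin{proposition}\label{prop:sums}
Fix integers $k,w\ge1$. If $S$ is spread, $A\subseteq S$ and $|S\setminus A|\le w$, then
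\[
 F_k(A;z)=O(n^{-k\eps})\qquad\text{for every }z\in G^k.
\]
\end{proposition}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}\label{sub:overview}

\emph{The spread case.} We read a random ordering of $S$ from left to right. At each stage we must use the first unused element, but we may choose one of the next $2k$ unused elements to put in front of it. If every choice repeats a partial sum, then $k$ different earlier partial sums take prescribed values. By Proposition~\ref{prop:sums}, the probability that this happens at some stage is $O(n^{1-k\eps})$, which is small for large $k$.

To prove the proposition, we use the summation over the sizes $\ell_i$ to pass to a model in which the elements choose their parts independently. The Fourier transform is then a product over the elements, and is controlled by $\Lambda$. This is why no coset other than a subgroup has to be considered.

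\emph{The subgroup case.} Suppose \eqref{eq:structure} holds. If $S$ generates a small group, Theorem~\ref{thm:dense} applies to $S$ itself. Otherwise the elements of $S\setminus H$ can be ordered so that their proper partial sums avoid $H$. A path through these elements then leaves $H$ and does not return before its last step, which we drop. Inside $H$ we may therefore use whatever ordering Theorem~\ref{thm:dense} provides.

\subsection{Independent sampling}

Given a probability vector $p=(p_0,\ldots,p_k)$, put each element of $A$ independently into one of the sets $B_0,\ldots,B_k$, choosing $B_i$ with probability $p_i$. Write $\Prb_p$ for the resulting measure. The next lemma takes the place of the joint estimate that \cite{NTV} derives from an inequality for permanents.

\begin{lemma}\label{lem:independent}
Let $S$ and $A$ be as in Proposition~\ref{prop:sums}. Suppose that $p_0\ge1/(k+1)$, and let $I=\{i\in[k]:p_i\ge n^{-\eps}\}$. Then, for all $z_1,\ldots,z_k\in G$,
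\[
 \Prb_p\bigl(\Sigma(B_i)=z_i\text{ for all }i\in I\bigr)\le(2n^{-1-\eps})^{|I|}.
\]
\end{lemma}

\begin{proof}
Fix characters $\chi_i$, $i\in I$. For $x\in A$, put $U_x=\chi_i(x)$ if $x\in B_i$ with $i\in I$, and $U_x=1$ otherwise. The variables $U_x$ are independent, and $\prod_{i\in I}\chi_i(\Sigma(B_i))=\prod_{x\in A}U_x$. If $U'_x$ is an independent copy of $U_x$, then
\[
 1-|\Ex U_x|^2=\tfrac12\Ex|U_x-U'_x|^2\ge\sum_{i\in I}p_0p_i|1-\chi_i(x)|^2.
\]
Hence $|\Ex U_x|\le\exp(-\theta\sum_{i\in I}|1-\chi_i(x)|^2)$, where $\theta=n^{-\eps}/(2k+2)$. By Fourier inversion on $G^I$, the probability in the lemma is at most
\[
 \frac1{|G|^{|I|}}\sum_{(\chi_i)_{i\in I}}\prod_{x\in A}|\Ex U_x|
 \le\Bigl(\frac1{|G|}\sum_{\chi\in\widehat G}\exp\Bigl(-\theta\sum_{x\in A}|1-\chi(x)|^2\Bigr)\Bigr)^{|I|}.
\]
For $\chi\notin\Lambda$ we have $\sum_{x\in A}|1-\chi(x)|^2\ge n^{2\eps}-4w$. The average over $\chi$ is therefore at most
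\[
 \frac{|\Lambda|}{|G|}+e^{-\theta(n^{2\eps}-4w)}\le2n^{-1-\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sums}}

Put $m=|A|$ and $z_0=\Sigma(A)-z_1-\cdots-z_k$. Let $\CE$ be the event that $B_i\ne\varnothing$ and $\Sigma(B_i)=z_i$ for every $0\le i\le k$. Let $\Delta$ be the simplex of probability vectors, with the measure $dp=dp_1\cdots dp_k$. For nonnegative integers $\ell_0,\ldots,\ell_k$ with sum $m$, Dirichlet's integral gives
\[
 \int_\Delta\Prb_p(|B_i|=\ell_i\text{ for all }i)\,dp
 =\frac{m!}{\ell_0!\cdots\ell_k!}\int_\Delta p_0^{\ell_0}\cdots p_k^{\ell_k}\,dp=\frac{m!}{(m+k)!}.
\]
Under $\Prb_p$, the partition is uniform once the sizes of its parts are given. Consequently
\begin{equation}\label{eq:dirichlet}
 F_k(A;z)=(m+1)\cdots(m+k)\int_\Delta\Prb_p(\CE)\,dp.
\end{equation}
We must show that the integral is $O(n^{-k-k\eps})$. As in~\cite{PS}, we set aside a largest part. Split $\Delta$ into $k+1$ regions according to which coordinate is largest. The measure $dp$ is invariant under permutations of $p_0,\ldots,p_k$, so after relabelling the parts and their targets it is enough to treat the region where $p_0$ is largest.

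Fix $p$ in this region, so that $p_0\ge1/(k+1)$, and let $I$ be as in Lemma~\ref{lem:independent}. Put $\beta=m/(2k+2)$. Chernoff's bound gives $\Prb_p(|B_0|<\beta)\le e^{-\beta/4}$.

Condition on the sets $B_i$ with $i\in I$ and on the sizes of all parts. Suppose that these sizes are positive and that $|B_0|\ge\beta$. From each of the $j=k-|I|$ parts $B_i$ with $i\in[k]\setminus I$, reveal all elements except one chosen at random. The $j$ hidden elements form a uniformly random sequence of distinct elements from a set of size $|B_0|+j$. There are at least $\beta^j$ such sequences, and at most one of them gives these $j$ parts their prescribed sums. With Lemma~\ref{lem:independent}, this yields
\[
 \Prb_p(\CE)\le(2n^{-1-\eps})^{|I|}\beta^{-(k-|I|)}+e^{-\beta/4}
 =O\Bigl(\prod_{i=1}^kg(p_i)\Bigr),
\]
where $g(t)=n^{-1}$ for $t<n^{-\eps}$ and $g(t)=n^{-1-\eps}$ otherwise. Since $\int_0^1g(t)\,dt\le2n^{-1-\eps}$, the integral over our region is $O(n^{-k-k\eps})$, as required. \qed

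\section{Greedy repair}\label{sec:repair}

We now turn the estimate of Section~\ref{sec:sums} into an ordering.

\begin{proposition}\label{prop:repair}
If $S$ is spread, then it has a valid ordering.
\end{proposition}

Pham and Sauermann~\cite{PS} remove zero-sum intervals by transpositions, and have to follow the interaction between these. We build the new ordering in one pass instead. The steps are taken two at a time, as in the path extensions of \cite{BBKMM}.

\begin{setting}
Put $k=\lceil2/\eps\rceil$ and $w=4k$. Let $x_1,\ldots,x_n$ be a uniformly random ordering of $S$, and write $x(R)=\sum_{j\in R}x_j$ for $R\subseteq[n]$. Call $R$ \emph{almost initial} if it contains every index up to $|R|-w$ and no index beyond $|R|+w$. There are at most $4^w$ almost initial sets of each size. For such a set, let
\[
 N(R)=\{j\in[n]\setminus R:j\le|R|+w\},
\]
so that $|N(R)|\le w$. We consider two bad events.
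\begin{itemize}
\item[$\CE_1$:] There are almost initial sets $\varnothing\ne R_1\subsetneq R$ with $|R|\ge n-w$ and $x(R_1)=x(R)$.
\item[$\CE_2$:] There are almost initial sets $\varnothing\ne R_1\subsetneq\cdots\subsetneq R_k\subsetneq R$ and sets $Q_1,\ldots,Q_k\subseteq N(R)$ with $x(R_i)=x(R)+x(Q_i)$ for all $i\in[k]$.
\end{itemize}
\end{setting}

\begin{lemma}\label{lem:bad}
If $S$ is spread, then $\Prb(\CE_1)=O(n^{-\eps})$ and $\Prb(\CE_2)=O(n^{1-k\eps})$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
By Lemma~\ref{lem:bad}, we may fix an ordering for which neither event occurs. We select the indices $1,\ldots,n$ in a new order, one per step. Let $V_t$ be the set of indices selected in the first $t$ steps, and put $v_t=x(V_t)$. We want $v_1,\ldots,v_n$ to be distinct.

Suppose that $t$ steps have been made and that more than $2k$ indices are unused. Let $u$ be the smallest unused index, and call the next $2k$ unused indices \emph{candidates}. Choose a candidate $j$ with
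\begin{equation}\label{eq:rule}
 v_t+x_j\notin\{v_1,\ldots,v_t\}\qquad\text{and}\qquad v_t+x_j+x_u\notin\{v_1,\ldots,v_t\},
\end{equation}
and select $j$ and then $u$. Repeat this until at most $2k$ indices are unused, and then select those in increasing order.

We first check that, for as long as the procedure runs, every $V_t$ is almost initial. Each step selects one of the $2k+1$ smallest unused indices, so $V_t\subseteq[t+2k]$. It follows that $|[t]\setminus V_t|=|V_t\setminus[t]|\le2k$. Of any two consecutive steps, at least one selects the smallest unused index. So $4k$ further steps exhaust $[t]\setminus V_t$, that is, $[t]\subseteq V_{t+4k}$. As $w=4k$, these two inclusions prove the assertion.

Next we show that some candidate satisfies \eqref{eq:rule}. Otherwise, for each candidate $j$ there is $Q\in\{\{j\},\{j,u\}\}$ with $v_t+x(Q)\in\{v_1,\ldots,v_t\}$. We have $x_j\ne0$, and $x_j+x_u=0$ for at most one $j$. So for at least $2k-1$ candidates, the value $v_t+x(Q)$ lies in $\{v_1,\ldots,v_{t-1}\}$. For some $k$ of these candidates the sets $Q$ have the same size, and then the $k$ values $v_t+x(Q)$ are distinct. They therefore equal $v_{s_1},\ldots,v_{s_k}$ for some $1\le s_1<\cdots<s_k<t$. All the sets $Q$ lie in $[t+2k+1]\setminus V_t$, and hence in $N(V_t)$. Thus $\CE_2$ occurs with $R=V_t$ and $R_i=V_{s_i}$, a contradiction.

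By \eqref{eq:rule} and $x_u\ne0$, no partial sum is repeated while the indices are selected in pairs. Each later step has $t>n-2k$, and then $v_t\notin\{v_1,\ldots,v_{t-1}\}$ because $\CE_1$ does not occur. The new ordering is valid.
\end{proof}

It remains to bound the two bad events.

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
For $\CE_1$, there are $O(1)$ choices of $R$. Given $R$ and $1\le\ell<n$, there are at most $4^w$ choices of $R_1$ with $|R\setminus R_1|=\ell$. For each of them, $x(R)-x(R_1)$ is the sum of a uniformly random $\ell$-subset of $S$. Hence $\Prb(\CE_1)=O(F_1(S;0))=O(n^{-\eps})$ by Proposition~\ref{prop:sums}.

For $\CE_2$, there are $O(n)$ choices of $(R,Q_1,\ldots,Q_k)$. Fix one, condition on the values $x_j$ with $j\in N(R)$, and let $A$ consist of the other elements of $S$. Put $R_{k+1}=R$ and $Q_{k+1}=\varnothing$. The conditioning determines the elements $z_i=x(Q_{i+1})-x(Q_i)$ for $i\in[k]$. For a fixed choice of $R_1,\ldots,R_k$, the sets
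\[
 B_i=\{x_j:j\in R_{i+1}\setminus R_i\}\quad(i\in[k]),\qquad B_0=A\setminus(B_1\cup\cdots\cup B_k)
\]
form a uniformly random partition of $A$ with given sizes. All parts are nonempty; for $B_0$ this holds because $R_1\ne\varnothing$. The equations in $\CE_2$ say that $\Sigma(B_i)=z_i$ for all $i\in[k]$. The sizes of the $B_i$ determine those of the $R_i$, so each size vector arises from at most $4^{wk}$ choices of $R_1,\ldots,R_k$. The conditional probability that some choice satisfies the equations is thus at most $4^{wk}F_k(A;z)$, which is $O(n^{-k\eps})$ by Proposition~\ref{prop:sums}. Summing over $(R,Q_1,\ldots,Q_k)$ finishes the proof.
\end{proof}

\section{Elements outside a dense subgroup}\label{sec:outside}

In this section we reduce the case \eqref{eq:structure} to Theorem~\ref{thm:dense}.

\subsection{Ordering modulo the subgroup}

The following lemma will be applied in $G/H$. Its proof uses the familiar device of merging two terms into their sum.

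\begin{lemma}\label{lem:quotient}
Suppose that $r\ge1$ nonzero elements of a finite abelian group, not necessarily distinct, generate a subgroup of order at least $r$. Then they can be listed as $g_1,\ldots,g_r$ so that $g_1+\cdots+g_i\ne0$ for all $1\le i<r$.
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose first that all terms lie in $\{g,-g\}$ for some $g$, as is the case when $r=1$. Then $g$ has order at least $r$. We may assume that $g$ occurs at least as often as $-g$, and we list the copies of $g$ first. Every proper partial sum equals $jg$ for some $1\le j<r$, and so is nonzero.

Otherwise there are two terms $u,v$ with $u\ne\pm v$. Replace them by the nonzero term $u+v$, and let $L$ be the subgroup generated by the resulting $r-1$ terms. If $u\notin L$, list the original terms with $u$ first and $v$ last. Every proper partial sum then lies in $u+L$, which does not contain $0$.

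If $u\in L$, then also $v\in L$, so $|L|\ge r$. Order the $r-1$ terms by induction, and let $s$ be the sum of those that precede $u+v$. Expanding $u+v$ to $u,v$ or to $v,u$ creates just one new partial sum, namely $s+u$ or $s+v$. At least one of these is nonzero, since $u\ne v$.
\end{proof}

\subsection{Attaching the outside elements}

A \emph{word} is a finite sequence of elements of $G$. An \emph{interval} is a nonempty block of consecutive entries. It is a \emph{prefix} if it contains the first entry, and a \emph{suffix} if it contains the last. Call a word \emph{simple} if none of its intervals has sum zero. Then an ordering $(x_1,\ldots,x_n)$ is valid exactly when $(x_2,\ldots,x_n)$ is simple.

We separate the elements of $S\setminus H$ by padding elements from $H$, as is done in \cite{BBKMM,NTV}. A difficulty remains: Theorem~\ref{thm:dense} gives a simple word only after one element $a$ has been removed, and we cannot choose $a$. We therefore prepare two positions for $a$ in advance, in such a way that one of them must work.

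\begin{proposition}\label{prop:outside}
Let $\eps=c/20$, where $c$ is the constant in Theorem~\ref{thm:dense}. If some subgroup $H\le G$ satisfies \eqref{eq:structure}, then $S$ has a valid ordering.
\end{proposition}

\begin{proof}
Since $(4n^{1+6\eps})^{1-c}\le n/2$, Theorem~\ref{thm:dense} has the following consequence.
\begin{itemize}
\item[$(*)$] In a group of order at most $4n^{1+6\eps}$, every set of at least $n/2$ nonzero elements has a valid ordering.
\end{itemize}
Put $K=H+\langle S\rangle$ and $r=|S\setminus H|$. If $|K/H|\le n^{5\eps}$, then $(*)$ applies to $S\subseteq K$ and we are done. Otherwise $r\ge1$ and $|K/H|>r$. The images of the elements of $S\setminus H$ generate $K/H$, so by Lemma~\ref{lem:quotient} we can list these elements as $y_1,\ldots,y_r$ with
\begin{equation}\label{eq:avoid}
 y_1+\cdots+y_i\notin H\qquad\text{for }1\le i<r.
\end{equation}

Suppose that $r\le2$. By $(*)$, the set $S\cap H$ has a valid ordering $(a,P)$, where $a$ is an element and $P$ is a simple word. The word $(P,y_1,a)$ is simple, because an interval containing $y_1$ has its sum outside $H$. So $(a,P,y_1)$ is a valid ordering of $S$ if $r=1$, and $(y_2,P,y_1,a)$ is one if $r=2$.

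From now on let $r\ge3$. Choose a uniformly random sequence $e_1,\ldots,e_{r-1}$ of distinct elements of $S\cap H$, and put
\[
 W=(e_1,y_2,e_2,y_3,\ldots,y_{r-1},e_{r-1}).
\]
Let $W'$ be obtained from $W$ by replacing $y_2$ with $y_1$. We claim that, with positive probability,
\begin{enumerate}[label=(\roman*)]
\item $W$ and $W'$ are simple, and
\item no prefix of $W$ has the same sum as a suffix of $W'$.
\end{enumerate}
These conditions forbid $O(r^2)$ equations. In (i), an interval either contains some $e_i$ or consists of a single nonzero element $y_i$. In (ii), a proper prefix omits $e_{r-1}$, which lies in every suffix, and a proper suffix omits $e_1$, which lies in every prefix. The whole words $W$ and $W'$ have different sums, since $y_1\ne y_2$. Hence each forbidden equation either never holds or contains some $e_i$ with coefficient $\pm1$. In the latter case, conditioning on the other $e_j$ shows that it holds with probability at most $1/(n-2r)$. As $r\le n^{5\eps}\le n^{1/4}$, the claim follows from the union bound.

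Fix $e_1,\ldots,e_{r-1}$ satisfying (i) and (ii). At least $n/2$ other elements of $S\cap H$ remain, and by $(*)$ they have a valid ordering $(a,P)$. By (ii), the element $-a$ cannot be both a prefix sum of $W$ and a suffix sum of $W'$. Together with (i) and $a\ne0$, this shows that at least one of the words $(a,W)$ and $(W',a)$ is simple. Accordingly, order $S$ as
\[
 (y_r,P,y_1,a,W)\qquad\text{or}\qquad(y_r,P,y_2,W',a).
\]
Consider an interval that omits the first entry $y_r$. If it contains the entry immediately after $P$, then modulo $H$ its sum is either $y_2$ or $y_1+\cdots+y_i$ for some $1\le i<r$. This is nonzero by \eqref{eq:avoid} and $y_2\notin H$. Any other such interval lies in the simple word $P$ or in the simple word chosen above. The ordering is therefore valid.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
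By Proposition~\ref{prop:repair}, a set with no valid ordering is not spread. Lemma~\ref{lem:inverse} then provides the subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=c/20$. This is an absolute constant, so all our requirements on $n$ hold once $n$ exceeds an absolute constant $C$. By Theorem~\ref{thm:dichotomy}, either $S$ has a valid ordering or some subgroup satisfies \eqref{eq:structure}. In the second case, Proposition~\ref{prop:outside} gives a valid ordering.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} B. Alspach and G. Liversidge, \emph{On strongly sequenceable abelian groups}, Art Discrete Appl. Math. \textbf{3} (2020).

\bibitem{ADMS} D. S. Archdeacon, J. H. Dinitz, A. Mattern and D. R. Stinson, \emph{On partial sums in cyclic groups}, J. Combin. Math. Combin. Comput. \textbf{98} (2016), 327--342.

\bibitem{BBKMM} B. Bedert, M. Buci\'c, N. Kravitz, R. Montgomery and A. M\"uyesser, \emph{On Graham's rearrangement conjecture over $\F_2^n$}, arXiv:2508.18254.

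\bibitem{BK} B. Bedert and N. Kravitz, \emph{Graham's rearrangement conjecture beyond the rectification barrier}, arXiv:2409.07403.

\bibitem{CDFL} S. Costa, S. Della Fiore, T. Feng and H. Liu, \emph{Kneserized anticoncentration and reverse absorption for Graham's rearrangement conjecture}, arXiv:2608.10015.

\bibitem{Gordon} B. Gordon, \emph{Sequences in groups with distinct partial products}, Pacific J. Math. \textbf{11} (1961), 1309--1313.

\bibitem{Graham} R. L. Graham, \emph{On sums of integers taken from a fixed sequence}, Proceedings of the Washington State University Conference on Number Theory, 1971, 22--40.

\bibitem{Halasz} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{KNP} J. Koenig, H. H. Nguyen and A. Pan, \emph{A note on inverse results of random walks in Abelian groups}, arXiv:2108.07334.

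\bibitem{Kravitz} N. Kravitz, \emph{Rearranging small sets for distinct partial sums}, Integers \textbf{24} (2024).

\bibitem{KW1} P. Kuang and Y. Wang, \emph{Graham's rearrangement conjecture in finite abelian groups}, arXiv:2610.34424.

\bibitem{KW2} P. Kuang and Y. Wang, \emph{Graham's rearrangement conjecture in finite groups}, arXiv:2612.02209.

\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, \emph{A random Hall--Paige conjecture}, Invent. Math. \textbf{240} (2025), 779--867.

\bibitem{NTV} H. H. Nguyen, T. Tran and V. H. Vu, \emph{Anti-concentration and Graham's rearrangement problem in finite abelian groups}, arXiv:2610.40712.

\bibitem{NV} H. Nguyen and V. Vu, \emph{Optimal inverse Littlewood--Offord theorems}, Adv. Math. \textbf{226} (2011), 5298--5319.

\bibitem{PS} H. T. Pham and L. Sauermann, \emph{On Graham's rearrangement conjecture}, arXiv:2602.15797.

\end{thebibliography}

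\end{document}
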